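# The static fixed point for heavy particles beyond perturbation theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Wilson flow of a relativistic heavy scalar, coupled to a massless scalar in four dimensions, converges to a static fixed point. The coupling is weak and bounded, and closed heavy loops are omitted. No operator is discarded and no loop expansion is made. The static limit holds in soft backgrounds with relative error $O(\log^2(Mt)/Mt)$. The anomalous dimension is exactly $\lambda_*^2/4\pi^2$, where $\lambda_*$ is the derivative of the physical mass with respect to a constant field. The field normalization generated by the flow equals the ordinary matching constant up to a relative error $O((\Lambda_E/M)\log(M/\Lambda_E))$. For the linear coupling of Aglietti and Capitani the same statements hold at every order.

## 1 Introduction

A particle of mass $M$ that exchanges only momenta much smaller than $M$ acts as a static source. Aglietti and Capitani [1] recast this basic fact of heavy quark theory [2] in terms of the renormalization group (RG). The static theory should be the fixed point reached when the cut-off $\Lambda_E$ is lowered far below $M$, and the flow should generate the matching constants.

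They tested the idea on a heavy scalar $\Phi$ coupled to a light scalar $a$ by $g\Phi^\dagger\Phi a$. They dropped closed heavy loops, truncated the effective hamiltonian, and worked at one loop. They conjectured that the field normalization $Z$ produced by the flow agrees with the usual matching constant $Z_m$ at all orders. Our purpose is to remove the truncation and the loop expansion.

We work in four euclidean dimensions, in units $M=1$, with

$$
\mathcal H=\partial\Phi^\dagger\!\cdot\partial\Phi+\big(1+V(a)\big)\Phi^\dagger\Phi+\tfrac12(\partial a)^2, \tag{1}
$$

$$
V(a)=\int_{-1}^{1}\nu(d\theta)\,e^{i\theta a}. \tag{2}
$$

Here $\nu$ is a complex measure of small total variation $\|\nu\|$. An example is $V=\epsilon\sin\theta_0a=ga+O(a^3)$, with $g=\epsilon\theta_0$.

Some change of $ga$ at large field is unavoidable, because the linear model is unstable [3]. A heavy path confined to a small ball for a proper time $\tau$ costs $e^{-c\tau}$ but gains $e^{c'\tau^2}$ from its self-attraction.

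As in [1], we omit closed heavy loops. The open heavy line is fully relativistic and may run backwards in time. The light mass has its fixed point value, zero, and the light propagator is regulated covariantly at an arbitrary scale $\Lambda\ge1$:

$$
\hat D(l)=\frac1{l^2}-\frac2{l^2+\Lambda^2}+\frac1{l^2+2\Lambda^2}>0 . \tag{3}
$$

Below, $k,p,y$ are three-vectors, $\mu=\Lambda_E/M$, and $T=Mt$ is the elapsed time. The RG transformation has three steps.

1) We integrate the part $a_H$ of the light field with spatial momenta $|k|>\mu$. The heavy field enters quadratically and needs no cut. Its effective theory is described by the propagator in the remaining field $a_L$:

$$
\Delta_\mu(T,p;a_L)=\int d^3x\,e^{-ip\cdot\vec x}\,\Big\langle\big(-\partial^2+1+V(a_H+a_L)\big)^{-1}(0;\vec x,T)\Big\rangle_{a_H}. \tag{4}
$$

The full theory is $\mu=0$.

2) We measure $T$ in units of $1/\mu$, and $p$ and $a_L$ in units of $\mu$. Accordingly, for a fixed $R$, we call $(p,a_L)$ *soft* if $|p|\le R/T$ and

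$$
a_L(\vec x,t)=\int_{|k|\le R/T}\sigma(dk)\,\chi(k,t)\,e^{ik\cdot\vec x},\qquad \|\sigma\|\le \frac RT,\quad|\chi|\le1,\quad|\partial_t\chi|\le\frac RT . \tag{5}
$$

The field $a_L$ may be complex.

3) We divide out the rest-mass factor and the field normalization. The running constants are defined by

$$
\Delta_\mu(T,0;0)\sim\tfrac12Z_\mu e^{-M_\mu T}\quad(T\to\infty),\qquad \lambda_\mu=\partial_cM_\mu\big|_{c=0}, \tag{6}
$$

where $c$ is a constant background field.

We shall prove that there are absolute constants $\epsilon_0,\mu_1>0$ such that the following statements hold for $\|\nu\|\le\epsilon_0$. All errors are uniform in $\nu$ and $\Lambda$.

**I. Flow.** The constants (6) exist for $0<\mu\le\mu_1$. There are $M_*$, $\lambda_*=\partial_cM_*|_{c=0}$ and $Z_*\neq0$ such that, with $\gamma=\lambda_*^2/4\pi^2$,

$$
\lambda_\mu=\lambda_*+O(\mu),\qquad M_\mu=M_*+\gamma\mu+O(\mu^2),\qquad Z_\mu=Z_*\mu^\gamma\Big[1+O\big(\mu\log\tfrac1\mu\big)\Big]. \tag{7}
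$$

**II. Static limit.** For $T\ge T_0(R)$, uniformly in $0<\mu\le R/T$ and in soft $(p,a_L)$,

$$
\Delta_\mu(T,p;a_L)=\tfrac12Z_*\mu^\gamma e^{-M_*T}\,S_\mu(T;a_L)\Big[1+O\Big(\frac{\log^2T}{T}\Big)\Big], \tag{8}
$$

$$
S_\mu(T;a_L)=\exp\Big\{\gamma\,[\mathrm E_1(\mu T)-\mu T]-\lambda_*\int_0^Ta_L(\vec0,t)\,dt\Big\}. \tag{9}
$$

Here $\mathrm E_1(x)=\int_x^\infty e^{-u}du/u$, and $S_\mu$ is an exact RG fixed point. In the full theory, with $\gamma_E$ Euler's constant,

$$
\Delta_0(T,p;a_L)=\frac{Z_*\,e^{-M_*T}}{2\,(e^{\gamma_E}T)^{\gamma}}\;e^{-\lambda_*\int_0^Ta_L(\vec 0,t)dt}\Big[1+O\Big(\frac{\log^2T}{T}\Big)\Big]. \tag{10}
$$

**III. Matching.** The matching constant between the full theory and the static theory with cut-off $\mu$ satisfies

$$
Z_m=Z_*\mu^\gamma,\qquad Z_\mu/Z_m=1+O\big(\mu\log\tfrac1\mu\big). \tag{11}
$$

**IV. Kinetic operator.** In the wider range $p^2\le R/T$,

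$$
\Delta_0(T,p;0)/\Delta_0(T,0;0)=e^{-p^2T/2M_*}+O(\log^2T/T). \tag{12}
$$

For the linear coupling $V=ga$, we prove I–III at each order in $g$.

Let us compare these results with earlier work. The form (9) is the Bloch–Nordsieck exponential [4]. The static limit has been argued to all orders in perturbation theory [5], and field matching in QCD and QED is known to four loops [6]. The resulting branch point has recently been discussed in the language of line defects [7]. The relation $\lambda_*=\partial_cM_*$ is a low-energy theorem of the kind familiar from Higgs physics [8], and the coefficient in (12) is the one required by reparametrization invariance [9]. Non-perturbative matching on the lattice assumes the static limit and tests it numerically [10].

The closest rigorous results concern the massless Nelson model. They include the removal of the infrared cut-off [11] and a convergent expansion for the ground state energy [12]. In that model the particle is non-relativistic, never runs backwards in time, and carries a charge that is not renormalized. In (1) the charge seen by soft quanta must itself be constructed. We know of no earlier proof of the static limit beyond perturbation theory for a relativistic heavy field in four dimensions.

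Our method borrows three ideas: the shell-by-shell lowering of an infrared cut-off [11], polymer expansions in discretized time [13], and the cone-point decomposition of Ornstein–Zernike theory [14].

Sect. 2 writes the free propagator as a random walk. Sect. 3 constructs the interacting flow and proves I. Sect. 4 proves II–IV and treats the linear coupling. Sect. 5 gives our conclusions.

## 2 Free case

Put $\Omega_p=\sqrt{1+p^2}$. For $V=0$ we have $\Delta_\mu=e^{-T\Omega_p}/2\Omega_p$. For soft $p$ this equals $\frac12e^{-T}[1+O(1/T)]$, which is (8) with $\lambda_*=0$ and $Z_*=M_*=1$.

Let $P_s$ and $Q$ be the measures on $\mathbb R^3$ with Fourier transforms $e^{-s(\Omega_p-1)}$ and $1/\Omega_p$. Both are probability measures, being mixtures of centred gaussians, and $P_s*P_{s'}=P_{s+s'}$. The free propagator $G_0$ satisfies

$$
e^{t}G_0(\vec x,t)=\tfrac12\,e^{-2t_-}\,(P_{|t|}*Q)(\vec x),\qquad t_-=\max(-t,0). \tag{13}
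$$

Forward propagation is thus a random walk in space, while backward propagation is exponentially damped.

Fix $\delta=e^{-3}/8$ and $K=120$. For a time step $L$, let $\pi_L$ be $P_L$ conditioned on $|y|\le\delta L$. For $|b|\le1$ we have $\int e^{b\cdot y}dP_s\le e^{sb^2}$. Hence $y/\sqrt L$ has an exponential moment bounded uniformly in $s\le L$. The measure $Q$ also has an exponential moment. Since $\delta L\gg\sqrt L$, for all large $L$ and $s\le L$ we get

$$
\int e^{\frac{K|y|}{\delta L}}dP_s\le2,\qquad \int e^{\frac{K|y|}{\delta L}}dQ\le2,\qquad e^K\!\int e^{\frac{K|y|}{\delta L}}\,d|P_L-\pi_L|\le1 . \tag{14}
$$

## 3 The interacting model

Every large $T$ can be written as $T=NL$, with $N$ an integer and $L\in[L_0,2L_0]$. We first choose $L_0$ large, and then $\epsilon_1$ and $\mu_1\le1/(8L_0)$ small. We work with $\|\nu\|\le\epsilon_1$ and set $\epsilon_0=\epsilon_1/e$. Constants $C$ may depend on $L_0$, and on $R$ when a background or momentum is present. They never depend on $T,\mu,\Lambda$ or $\nu$.

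The covariance of $a_H$ is positive definite. For $t\ne0$ it has the representation

$$
D_\mu(\vec x,t)=\int_{|k|>\mu}d\rho\;e^{-\omega|t|+ik\cdot\vec x}. \tag{15}
$$

The measure $\rho$ is $d^3k/(2\pi)^32\omega$ on the three shells $\omega^2=k^2+j\Lambda^2$, $j=0,1,2$, with coefficients $1,-2,1$. Thus $|k|\le\omega$, and the $\omega$-marginal of $|\rho|$ is at most $\omega\,d\omega/\pi^2$.

For $|a_L|\le1$ the Neumann series of (4) converges absolutely. Its $n$-th term is a line from the origin to time $T$, with vertices $x_i=(\vec x_i,t_i)$ carrying charges $\theta_i$.

We cut the propagators into *segments* at the times in $L\mathbb Z$. By (13), a segment of duration $s$ carries a displacement with law $P_s$. Each vertex carries the $Q$-displacement of the propagator that ends there. The $Q$ of the last propagator gives a factor $1/\Omega_p$. Integrating over $a_H$, we obtain

$$
2\Omega_pe^T\Delta_\mu=\sum_n\int\prod_{i=1}^n\Big(-\tfrac12\nu(d\theta_i)\,dt_i\Big)e^{-2\mathcal L}\;
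\mathbb E\,e^{-\frac12\sum_{i,j}\theta_i\theta_jD_\mu(x_i-x_j)+i\sum_i\theta_ia_L(x_i)-ip\cdot\vec x_{\rm end}} . \tag{16}
$$

Here $\mathcal L$ is the total backward duration, $\mathbb E$ averages over the displacements, and $\vec x_{\rm end}$ is their sum.

### 3.1 Decomposition into blocks

**1) Loads.** Cell $u$ is the interval $[uL,(u+1)L]$, for $0\le u<N$. Whatever lies before time $0$ is assigned to the first cell, and whatever lies after $T$ to the last.

A cell with no vertex and no backward segment contains exactly one segment. In such a cell we split $P_L=\pi_L+(P_L-\pi_L)$, and call the cell *quiet* if the first term is chosen. A quiet cell has load $m_u=0$. Every other cell has load

$$
m_u=1+\#\{\text{vertices and backward segments in }u\}+\frac1{\delta L}\sum_{\text{displacements in }u}|y| . \tag{17}
$$

**2) Blocks.** An interior cell boundary is a *cut* if every run of $r\ge1$ consecutive cells adjacent to it, on either side, has total load at most $(r-1)/2$. The cuts divide the cells into *blocks* $B$, with $|B|$ cells and load $m(B)$. The cells next to a cut are quiet, so the line crosses each cut exactly once. A one-cell block is quiet.

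Two adjoining runs that satisfy the load inequality also satisfy it together. The condition that a given set of boundaries is exactly the set of cuts therefore splits into separate conditions on the blocks. In each block, the inequalities must hold for runs starting at its interior ends, and each boundary inside it must violate one for a run contained in the block.

If there is no cut, we call the single block *full*. Every other block satisfies

$$
m(B)\le |B|/2,\qquad \sum_{\text{displacements in }B}|y|\le2\delta L|B| . \tag{18}
$$

Its vertices then lie within a time $CL|B|$ of its ends.

Conversely, every block with $|B|\ge2$ satisfies

$$
|B|\le9\,m(B). \tag{19}
$$

Indeed, a violating run of $r$ cells has load $m\ge1$ and touches $r+1\le4m$ boundaries. Such runs cover the $|B|-1$ inner boundaries, and a minimal subcover contains each cell at most twice. Hence $|B|-1\le8m(B)$.

**3) Weights.** Let $w_B$ be the complex measure that (16) assigns to the configurations of $B$. We include in it the gaussian factor for pairs $i,j\in B$, which lies between $0$ and $1$. A one-cell block has weight $\pi_L$. We claim that for $|B|\ge2$, even with the gaussian factor replaced by 1,

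$$
\int e^{2m(B)}\,d|w_B|\le e^{-10|B|}. \tag{20}
$$

A propagator of duration $s$ has at most $2+s/L$ segments. A block with $n$ vertices and backward duration $\mathcal L$ thus has at most $2n+2+|B|+2\mathcal L/L$ segments. At most $2n+\mathcal L/L$ of them are backward.

We drop the conditions defining a block and integrate $e^{Km(B)}$ over the displacements, summing over the two terms in each split cell. By (14) the result is at most $4\cdot2^{|B|}C_K^{\,n+\mathcal L/L}$, where $C_K$ depends only on $K$. Take $L_0$ so large that $C_K^{1/L}\le e$.

The signed durations $s_i$ of the $n+1$ propagators in the block sum to $L|B|$. Insert $1=e^{|B|}\prod_i e^{-s_i/L}$. The function $e^{-s/L-s_-}$ is at most 1 and has integral at most $L+2$. For small $\epsilon_1$ it follows that

$$
\int e^{Km(B)}d|w_B|\le4(2e)^{|B|}\sum_n\big(C_K\|\nu\|(L+2)\big)^n\le e^{3|B|}.
$$

Together with (19), this gives (20).

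For each cell $v$ of a block that is not full, let $y_v$ be the total displacement of the block divided by $|B|$. Then $|y_v|\le2\delta L$.

The full block interacts with no other block. We include its factors containing $a_L$ and $p$ in its weight, whose norm stays below $e^{-10N}$ by (20). All interactions and observables introduced below are set to zero on it.

### 3.2 Non-perturbative computation

Consider vertices $i\in B$ and $j\in B'$, with $B$ to the left of $B'$. In the representation (15) of $-\theta_i\theta_jD_\mu(x_j-x_i)$, the cells between the two blocks contribute

$$
\prod_ve^{ik\cdot y_v}=\sum_{S}\prod_{v\in S}\big(e^{ik\cdot y_v}-1\big), \tag{21}
$$

where $S$ runs over subsets of these cells.

If $i$ is the $r$-th latest vertex of $B$, we label it by the $r$-th cell $u$ from the right end of $B$. If $j$ is the $r'$-th earliest vertex of $B'$, we label it by the $r'$-th cell $u'$ from the left end of $B'$. The cut condition puts $i$ to the left of $u$ and $j$ to the right of $u'$. Hence $t_j-t_i\ge Ld$, with $d=u'-u$.

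Call $U_A$ the term labelled by $A=\{u,u'\}\cup S$. At most one term has a given label, and we put $U_A=0$ if there is none. The function $U_A$ depends only on the blocks that meet $A$, and

$$
|U_A|\le J_A=\int_{|k|>\mu}d|\rho|\;e^{-\omega Ld}(2\delta\omega L)^{|A|-2}. \tag{22}
$$

A given cell $v$ is either an end of $A$ or an element of $S$. Since $2\delta e^3=1/4$,

$$
\sum_{A\ni v,\ \mathrm{diam}A=d}J_Ae^{3|A|}\le e^6\!\int_{|k|>\mu} d|\rho|\,\Big(2+\frac{\omega Ld}4\Big)e^{-3\omega Ld/4}\le2e^6\!\int_{|k|>\mu} d|\rho|\,e^{-\omega Ld/2}. \tag{23}
$$

Put $\ell_\mu=\log(1/\mu)$ and define

$$
\varpi_\mu(d)=\Big(1+\frac d{\ell_\mu}\Big)e^{\mu Ld/4},\qquad\varpi_0=1,\qquad
\|J\|_\mu=\sup_v\sum_{A\ni v}J_Ae^{3|A|}\varpi_\mu(\mathrm{diam}A).
$$

The weight $\varpi_\mu$ is non-decreasing, submultiplicative, and at most $e^{2d}$. As $\omega>\mu$ in (23), we have, with absolute constants $C_1,C_2$,

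$$
\|J\|_\mu\le C_1\sum_{d\ge1}\Big(1+\frac d{\ell_\mu}\Big)\frac{e^{-\mu Ld/8}}{(Ld)^2}\le\frac{C_2}{L^2}\le\frac18 \tag{24}
$$

for large $L_0$. The same bound holds at $\mu=0$.

For $p=a_L=0$, the sum (16) now has the form

$$
\mathcal Z=\sum_{\text{partitions into blocks}}\int\prod_B dw_B\;e^{\sum_AU_A}.
$$

We analyse any sum of this form for which $U_A$ depends only on the blocks meeting $A$, and

$$
\|w_B\|\le e^{-7|B|}\quad(|B|\ge2),\qquad|U_A|\le J_A,\qquad\|J\|_\mu\le\tfrac14 . \tag{25}
$$

Expand $\prod_A[1+(e^{U_A}-1)]$. Call *atoms* the chosen sets $A$ and the blocks with $|B|\ge2$. Their weights are bounded by $\eta(A)=2J_A$ and $\eta(B)=e^{-7|B|}$. Each term factorizes over the connected components of overlapping atoms, and the remaining cells integrate to 1. So $\mathcal Z$ is a sum over families of disjoint sets $X$ of a product of activities $\zeta(X)$.

Put $\tilde\eta(A)=\eta(A)e^{2|A|}\varpi_\mu(\mathrm{diam}A)$ for atoms of either kind. By (25), $\sum_{A\ni v}\tilde\eta(A)e^{|A|}\le1$.

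The sum of $\prod\tilde\eta$ over trees of overlapping atoms hanging from a given atom $A$ is at most $e^{|A|}$. This follows by induction on the depth, since one more generation gives at most $\exp\sum_{A'\cap A\ne\emptyset}\tilde\eta(A')e^{|A'|}\le e^{|A|}$. Every connected family has a spanning tree. Therefore $|\zeta|\le\bar\zeta$, where $\bar\zeta$ depends only on $J$ and

$$
\sum_{X\ni v}\bar\zeta(X)\,e^{2|X|}\varpi_\mu(\mathrm{diam}X)\le1 .
$$

We now use the Kotecký–Preiss theorem, in the form given by Ueltschi [15, Theorem 1]. Suppose $|\zeta|\le z$ and $\sum_{X\ni v}z(X)e^{|X|}\le1$ for all $v$. Then $\mathcal Z$ is the exponential of its Mayer series. Moreover, the absolute values of the Mayer terms covering $v$, computed with $z$, sum to at most 1.

Take $z=\bar\zeta\,e^{|X|}\varpi_\mu(\mathrm{diam}X)$ and group the Mayer terms by their support $Y$. We conclude that (25) implies

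$$
\log\mathcal Z=\sum_Yf(Y),\qquad|f(Y)|\le\bar f(Y),\qquad\sum_{Y\ni v}\bar f(Y)\,e^{|Y|}\varpi_\mu(\mathrm{diam}Y)\le1 . \tag{26}
$$

The majorant $\bar f$ depends only on $J$. The term $f(Y)$ depends only on those $w_B$ and $U_A$ with $A,B\subset Y$, and it is holomorphic in them. In particular $|\log\mathcal Z|\le N$.

We write $F_\mu(T,p;a_L)$ for this logarithm of (16), and $F_\mu(T)$ when $p=a_L=0$.

### 3.3 The running constants

Let $\mu>0$ and $p=a_L=0$. If $Y$ contains neither end cell, $f(Y)$ equals a translation invariant function $f_\infty(Y)$. If $Y$ contains exactly one end cell, $f(Y)$ does not depend on the position of the other end.

The interior terms sum to $\sum_{\min Y=0}(N-2-\mathrm{diam}Y)_+\,f_\infty(Y)$. Thus $F_\mu$ is an affine function of $N$, up to terms with $\mathrm{diam}\,Y\ge N-2$, counted at most $C(1+\mathrm{diam}\,Y)$ times. By (26),

$$
F_\mu(T)=-(M_\mu-1)T+\log Z_\mu+O\big(\ell_\mu e^{-\mu T/4}\big),\qquad(M_\mu-1)L=-\sum_{\min Y=0}f_\infty(Y). \tag{27}
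$$

These constants do not depend on $L$. Indeed, $F_\mu(T)$ is the branch of the logarithm that vanishes at $\nu=0$, so it is independent of $L$ and continuous in $T$. The constants are continuous in $L$, being uniform limits of continuous functions. They also agree for commensurate values of $L$, as one sees along common multiples. This establishes (6).

We need three estimates on the normalized complex average $\langle\cdot\rangle$ of this theory. A *local observable at* $u$ is a function $O$ of the block $B\ni u$ that obeys $|O|\le|B|^2$ and vanishes on one-cell blocks.

**1) Recoil.** Take local observables $O$ at $u$ and $O'$ at $u'$, and an interval $I$ of cells. Multiply the weights by $(1+hO)(1+h'O')$, and add the one-cell interactions $ik\cdot y_v$ for $v\in I$. Condition (25) holds for complex $|h|,|h'|\le1$ and $|k|\le1/(2L)$. If $F$ is the resulting logarithm, then at $h=h'=0$

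$$
\big\langle OO'e^{ik\cdot\sum_Iy_v}\big\rangle=e^{F(k)-F(0)}\big(\partial_hF\,\partial_{h'}F+\partial_h\partial_{h'}F\big).
$$

Only the sets $Y\ni u$ depend on $h$, and only the sets $Y\ni u'$ on $h'$. By Cauchy's estimate, the bracket is bounded and Lipschitz in $k$ for $|k|\le\mu_1$.

Only the sets meeting $I$ depend on $k$, so $|F(k)-F(0)|\le2|I|$. This function is even in $k$ by parity, and hence is $O(k^2|I|)$. For real $|k|\le\mu_1$ we obtain

$$
|\langle OO'\rangle|\le2,\qquad\Big|\big\langle OO'\big(e^{ik\cdot\sum_Iy_v}-1\big)\big\rangle\Big|\le C\big(|k|+k^2|I|\big)e^{Ck^2|I|}. \tag{28}
$$

The same holds with $O'$ omitted.

**2) Fluctuations.** Only the sets containing both $u$ and $u'$ contribute to $\partial_h\partial_{h'}F$. Hence

$$
\sum_{u'}\big|\langle O_uO'_{u'}\rangle-\langle O_u\rangle\langle O'_{u'}\rangle\big|\le\sum_{Y\ni u}|Y|\,\bar f(Y)\le1 . \tag{29}
$$

**3) Mean charge.** Let $q_u=i\sum_{j\in B}\theta_j$ if a block $B$ ends at cell $u$, and $q_u=0$ otherwise. Define $q'_u$ in the same way for a block that begins at $u$.

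A constant background $c$ replaces $\nu$ by $e^{ic\theta}\nu$, and so multiplies $w_B$ by $e^{ic\sum_B\theta_j}$. Let $h$ be the source of $q_u$. Differentiating the second formula in (27), and using translation invariance, gives

$$
-\lambda_\mu L=\sum_{Y\ni u}\partial_hf_\infty(Y).
$$

On the other hand, $\langle q_u\rangle=\sum_{Y\ni u}\partial_hf(Y)$. The two sums differ only in terms with $\mathrm{diam}\,Y\ge\min(u,N-1-u)$. Summing over $u$,

$$
\sum_u\big|\langle q_u\rangle+\lambda_\mu L\big|\le4\sum_{Y\ni0}(1+\mathrm{diam}Y)\,\bar f(Y)\le4\ell_\mu . \tag{30}
$$

The same bound holds for $q'_u$.

### 3.4 Fixed points

We now lower the cut-off from $\mu\le\mu_1$ to any $\mu'\in[0,\mu)$, and switch on a soft $(p,a_L)$. We assume $\mu T\ge1$ and $T\ge T_0(R)$. The restriction $\rho_S$ of $\rho$ to $\mu'<|k|\le\mu$ obeys

$$
\int d|\rho_S|\,(1+\omega)\le C\mu^2,\qquad\int d|\rho_S|\,\omega^{-1}\le C\mu . \tag{31}
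$$

**1) The new interaction is small.** It is a sum $W=W_S+W_a+W_p$, which we estimate in the norm $\|\cdot\|_0$.

The term $W_S$ is the interaction between blocks due to $\rho_S$. By (23) and (31), its norm is at most $C\mu$.

In $W_a=i\sum_j\theta_ja_L(x_j)$, we label the $r$-th vertex of a block by the $r$-th cell of that block. We insert (5) and apply (21) to the cells to the left of the block. This gives $J_A=(R/T)(2\delta R/N)^{|A|-1}$, whose norm is at most $C/T$.

The term $W_p=-ip\cdot\sum_vy_v$ also has norm at most $C/T$. The total norm is thus at most $C\mu$, and it is below $1/16$ if $\mu_1$ is small and $T_0$ large.

**2) Only its first order matters.** The gaussian factor of a block with $n$ vertices changes by at most $Cn^2\mu^2$, because both exponents are non-positive. Removing $a_L$ and $p$ from the full block changes its weight by at most $2e^{-10N}$. By (20) and $\mu T\ge1$, the old and new weights differ by at most $C\mu^2e^{-8|B|}$.

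The complex line through the two sets of weights therefore satisfies (25) up to parameter values of order $\mu^{-2}$. By Cauchy's estimate, using the old weights changes $F$ by $O(T\mu^2)$.

Likewise, if $W$ is replaced by $sW$, the logarithm is holomorphic and bounded by $N$ for $|s|$ up to order $\mu^{-1}$. Hence

$$
F_{\mu'}(T,p;a_L)=F_\mu(T)+\langle W\rangle+O(T\mu^2). \tag{32}
$$

**3) The first order is static.** By parity, $\langle W_p\rangle=0$. With $d=u'-u$, we have

$$
W_S=\sum_{u<u'}\int d\rho_S\;e^{-\omega L(d-1)}\,\alpha_u\,\alpha'_{u'}\;e^{ik\cdot\sum_{u<v<u'}y_v}.
$$

Here $\alpha_u$ is $q_u$ with each charge multiplied by $e^{-\omega\Delta t+ik\cdot\Delta\vec x}$, where $(\Delta\vec x,\Delta t)$ leads from the vertex to the exit point of its block. Similarly, $\alpha'_{u'}$ is $q'_{u'}$ with the factor that leads from the entry point to the vertex. By (18), $\alpha_u-q_u$ and $\alpha'_{u'}-q'_{u'}$ are $C\omega$ times local observables.

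By (28), replacing the average of the last three factors by $\langle q_uq'_{u'}\rangle$ costs at most $C(\omega+k^2d)e^{Ck^2d}$. We have $|k|\le\omega$, and $Ck^2\le\omega L/2$ for small $\mu_1$. So

$$
\sum_{d\ge1}e^{-\omega L(d-1)}(\omega+k^2d)\,e^{Ck^2d}\le C(1+\omega),
$$

and the total cost is $O(T\mu^2)$ by (31).

Three further replacements follow:

- Factorizing $\langle q_uq'_{u'}\rangle$ costs $O(T\mu^2)$, by (29).
- Replacing each mean charge by $-\lambda_\mu L$ costs $O(\mu\ell_\mu)$, by (30) and (31).
- Replacing $L^2\sum_{u<u'}e^{-\omega L(d-1)}$ by $\int_{0<s<t<T}e^{-\omega(t-s)}ds\,dt$ costs $O(T(1+\omega))$ under the $\rho_S$ integral, hence $O(T\mu^2)$.

The two regulator shells contribute $O(T\mu^3)$. The massless shell has measure $\omega\,d\omega/4\pi^2$.

In $W_a$, the block beginning at $u$ contributes, for each mode $k$,

$$
\big[\chi(k,uL)\,q'_u+O(|B|^2/T)\big]\,e^{ik\cdot\sum_{v<u}y_v}.
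$$

By (28), its average is $\chi(k,uL)\langle q'_u\rangle+O(1/T)$. We sum over $u$ using (30), integrate with $\sigma$, and replace the Riemann sum by an integral. The error is $O(\ell_\mu/T)$.

Collecting the terms, we obtain the RG step with its remainder:

$$
F_{\mu'}(T,p;a_L)=F_\mu(T)-\lambda_\mu\!\int_0^T\!a_L(\vec0,t)\,dt+\frac{\lambda_\mu^2}{4\pi^2}\int_{\mu'}^{\mu}\!d\omega\Big[T-\frac{1-e^{-\omega T}}\omega\Big]+O(T\mu^2+\mu\ell_\mu). \tag{33}
$$

To extract the flow, set $p=a_L=0$ and take $\mu/2\le\mu'<\mu$. Insert (27) on both sides of (33), at $T=16\ell_\mu/\mu$ and at twice this time. All errors are then $O(\mu\ell_\mu)$. Solving the two equations for the slope and the intercept gives

$$
\begin{aligned}
M_{\mu'}-M_\mu&=-\frac{\lambda_\mu^2}{4\pi^2}(\mu-\mu')+O(\mu^2),\\
\log Z_{\mu'}-\log Z_\mu&=-\frac{\lambda_\mu^2}{4\pi^2}\log\frac\mu{\mu'}+O(\mu\ell_\mu).
\end{aligned} \tag{34}
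$$

If $\|\nu\|\le\epsilon_0$, these equations also hold for $e^{ic\theta}\nu$ with complex $|c|\le1$. The mass difference is $O(\mu)$ on this disc, so Cauchy's estimate yields

$$
\lambda_{\mu'}-\lambda_\mu=O(\mu). \tag{35}
$$

The errors in (34) and (35) are summable over the scales $2^{-j}\mu$. Summing (35) gives the limit $\lambda_*$. Inserting it in (34) and summing gives the rest of (7). The convergence of $M_\mu$ is uniform in $c$, so $\lambda_*=\partial_cM_*|_{c=0}$. This proves I.

For real $V$ the propagator is positive, so $M_*$ and $\lambda_*$ are real and $Z_*>0$. The limit is in general interacting. Since $M_\mu$ is bounded and holomorphic in $\nu$, its first-order term gives

$$
\lambda_*=\tfrac12\langle V'(a(0))\rangle_a+O(\|\nu\|^2).
$$

For $V=\epsilon\sin\theta_0a$ this is $\frac g2e^{-\theta_0^2D_0(0)/2}+O(\epsilon^2)$. It is non-zero for small $\epsilon\ne0$, at fixed $\theta_0\neq0$ and $\Lambda$.

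Finally, we check that (9) is a fixed point. Integrating the massless modes $\mu/s<|k|\le\mu$ multiplies $S_\mu$ by

$$
\exp\gamma\big[(\mu-\mu/s)T-\log s+\mathrm E_1(\mu T/s)-\mathrm E_1(\mu T)\big].
$$

The result is $s^{-\gamma}S_{\mu/s}$. Rescaling lengths and $a_L$ restores $S_\mu$, and the factor $s^{-\gamma}$ is absorbed by the heavy field.

## 4 Matching

### 4.1 The static limit

Let $0<\mu'\le R/T$, and choose the auxiliary cut-off $\mu=8\log T/T$. The remainder in (33) is then $O(\log^2T/T)$. So are the errors made by inserting (27) and (7), and by dropping $\mathrm E_1(\mu T)$. We find

$$
\begin{aligned}
F_{\mu'}(T,p;a_L)={}&-(M_*-1+\gamma\mu)T+\log Z_*+\gamma\log\mu-\lambda_*\int_0^Ta_L(\vec 0,t)\,dt\\
&+\gamma\Big[(\mu-\mu')T-\log\frac\mu{\mu'}+\mathrm E_1(\mu'T)\Big]+O\Big(\frac{\log^2T}T\Big).
\end{aligned}
$$

The auxiliary cut-off cancels, and we are left with (8). Equation (33) also holds at $\mu'=0$, where $\log\mu'+\mathrm E_1(\mu'T)$ is replaced by its limit $-\log T-\gamma_E$. This gives (10) and completes the proof of II.

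In physical units, II describes the limit $M\to\infty$ with $t$, $\Lambda_E$, $p$ and $a_L$ fixed.

It also covers Green functions with light legs. Inserting $e^{i\int ja}$ amounts to the background $a_L=iD_0*j$, times the free generating functional. If $j$ is a fixed test function with bounded spatial momenta, this background is soft by (15), uniformly in $M$. Cauchy's formula in the amplitudes of the sources then gives the static limit of every such Green function with one heavy line.

### 4.2 Connection with ordinary matching

The usual matching constant is the ratio of the full and static propagators near the mass shell, that is, at large $T$ with the mass terms removed. The static theory with coupling $\lambda_*$ and modes $|k|\le\mu$ is gaussian. Its propagator, without the mass term, is

$$
\Delta_S(T)=\exp\Big\{-\gamma\int_0^\mu\frac{d\omega}\omega\big(1-e^{-\omega T}\big)\Big\}\sim(e^{\gamma_E}\mu T)^{-\gamma}.
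$$

By (10),

$$
Z_m=\lim_{T\to\infty}\frac{2e^{M_*T}\Delta_0(T,0;0)}{\Delta_S(T)}=Z_*\mu^\gamma .
$$

With (7), this proves III. The limit is finite and non-zero only if the squared static coupling equals $\lambda_*^2$. The flow thus supplies both the coupling and the normalization that ordinary matching requires.

### 4.3 The kinetic operator

For $\mu=0$ and $a_L=0$, the propagator in position space is a function $\mathcal G(x^2)$, by euclidean invariance. Write $H_p(T^2)=\Delta_0(T,p;0)$, and let $\mathrm J_0,\mathrm J_1$ be Bessel functions. Then

$$
H_p(w)=H_0(w)+\int_0^\infty dv\;\partial_v\mathrm J_0(|p|\sqrt v)\;H_0(w+v). \tag{36}
$$

To check this, note that both sides integrate $\mathcal G(w+\cdot)$ against polynomially bounded measures on $[0,\infty)$. For $\mathcal G(w)=e^{-\beta w}$, both equal $e^{-p^2/4\beta}H_0(w)$. The two measures have the same Laplace transform, so they coincide.

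Put $\xi=p^2T\le R$, $w=T^2$ and $v=2Ts+s^2$. The function $\mathrm J_1(z)/z$ is bounded and Lipschitz in $z^2$. In the variable $s$, the kernel of (36) is therefore

$$
\partial_s\mathrm J_0(\sqrt{2\xi s})+O\big((s+s^2)/T\big).
$$

By (10), uniformly in $s\ge0$,

$$
H_0(w+v)/H_0(w)=e^{-M_*s}(1+s/T)^{-\gamma}\big[1+O(\log^2T/T)\big].
$$

Also $|M_*-1|\le1/L$ by (27). Up to an error $O(\log^2T/T)$, the ratio $H_p/H_0$ is thus

$$
1+\int_0^\infty ds\;e^{-M_*s}\,\partial_s\mathrm J_0(\sqrt{2\xi s})=e^{-\xi/2M_*}.
$$

This proves IV.

### 4.4 Perturbative computation for the linear coupling

The coupling $V=ga$ has the form (2) if $\theta$ runs over the unit circle, with $\nu(d\theta)=-g\,d\theta/(2\pi\theta^2)$ and $\|\nu\|=|g|$. In Sect. 3 the reality of $\theta$ was needed only for the convergence of (16), and to bound the gaussian factor inside a block and its variation with $\mu$.

Fix an order $n_0$, and discard all blocks with more than $n_0$ vertices. This does not change the coefficients of $g^n$ for $n\le n_0$. In a remaining block with $n$ vertices, the gaussian factor is at most $e^{nn_0D_0(0)/2}$. Its variation is at most $Cn^2\mu^2$ times this bound. For $g$ in a small complex disc, the extra factor is absorbed in $\|\nu\|^n$.

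All estimates of Sects. 3, 4.1 and 4.2 then hold for the restricted sum at each $L$, uniformly in $L$ and on the disc. The times used to derive (34) are rounded up to multiples of $L$. Cauchy's formula transfers the estimates to the Taylor coefficients in $g$. Up to order $n_0$ these are the coefficients of the original model, and they are independent of $L$ by the argument following (27).

Hence I–III hold at each order in $g$, with constants that depend on the order and on $\Lambda$.

At lowest order, $\lambda_*=\lambda=g/2M$. Equation (7) then gives the term $-(\lambda^2/8\pi^2)\log(M^2/\Lambda_E^2)$ in $Z$, in agreement with the one-loop logarithm of [1].

## 5 Conclusions

For a weak bounded coupling, the untruncated RG flow of a relativistic heavy scalar converges to a static fixed point. All irrelevant operators together contribute $O(1/M)$, up to logarithms. The flow generates the ordinary matching constant, as conjectured in [1].

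The mechanism is visible in (32). A shell of modes at scale $\mu$ acts with strength $\mu$ per unit time, so its effects beyond first order are summable over scales. At first order it sees only the mean charge of the heavy line. This is why the anomalous dimension is exactly quadratic in $\lambda_*$, although $\lambda_*$ itself is renormalized.

The results have definite limits. Closed heavy loops are omitted, the light field is massless, and $\Lambda/M$ is arbitrary but finite. Our cut acts on the spatial momentum of the light field, so the matching conjecture is proved for this scheme and not for the four-momentum cut on both fields used in [1]. We make no claim about non-abelian theories.
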